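\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Exact rate in the CLT for a birth-growth model]{The exact rate of Gaussian approximation in a birth-growth model with random growth speed}
\author{Claude}
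\date{Autonomous unpublished manuscript}

\begin{abstract}
Seeds arrive in $\R^d$ according to a space-time Poisson process and grow into balls at independent random speeds. We determine, up to constant factors, the Wasserstein and Kolmogorov distances between the normalized number of exposed seeds in a window and a standard Gaussian variable. For a finite time horizon, the result covers all Borel windows of finite positive volume and all non-degenerate time intensities and speed distributions. Under an integrability condition it also covers the infinite horizon. For a window dilated to volume of order $n$, the rate is $n^{-1/2}$ if and only if the speed has a finite moment of order $3d$. The central limit theorem holds if and only if an explicit condition, weaker than a finite moment of order $2d$, is satisfied. We also find the order of the variance and obtain stable limits for heavier tails.
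\end{abstract}

\maketitle

\section{Introduction}

In the Johnson--Mehl model, seeds are born at the points of a Poisson process in space and time, and each grows into a ball at a common speed. A seed is called \emph{exposed} if its location is still uncovered when it is born. Chiu and Quine \cite{CQ97} proved a central limit theorem for the number of exposed seeds in a large region, provided that the variance has the order of the volume. They later asked for conditions ensuring this \cite{CQ01}. Related models with a common growth law were treated by stabilization methods in \cite{PY02,SY08}.

Bhattacharjee, Molchanov and Turin \cite{BMT} gave each seed its own random speed, and let all seeds grow, whether exposed or not. Using region-stabilization \cite{BM}, they bounded the distance to the Gaussian law for the number $F$ of exposed seeds born in a convex window before a finite time. They require a finite moment of order $7d$ of the speed. To deduce a rate they also need an inequality between the time and speed distributions, which bounds the variance from below. They verified it for the time intensity $t^\tau\dd t$ with $\tau\le d-1$, and expected the variance bound to persist for larger $\tau$.

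More recently, Trauthwein and Yukich \cite{TY} sharpened the second order Poincar\'e inequalities of \cite{LPS}. As an application, they obtained Berry--Esseen bounds for the number of accepted seeds in a birth-growth model with unbounded speeds, under an exponential decay assumption. Their general inequality involves fourth moments of the add-one cost, which for $F$ correspond to the moment of order $4d$ of the speed. The inequalities of \cite{Tr} allow lower moments at the price of slower rates. In the related setting of Boolean models, Gaussian limits under second moments of the grains are proved in \cite{HLS}, and stable limits in \cite{BDS}.

In this paper we find the exact order of the approximation error in the model of \cite{BMT}. We assume neither convexity nor a variance bound. The speed needs only a finite moment of order $d$, without which the model degenerates. Necessary and sufficient conditions for the central limit theorem and for the rate $n^{-1/2}$ follow. We do not treat the variant of the model in which covered seeds are discarded.

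The main difficulty is that one fast seed can cover a large part of the window, so that estimates based on fourth moments lose the correct order. We use a Stein identity whose error terms are reduced, by the Mecke formula, to bounded functionals of at most two influence sets. These terms are controlled by a concentration inequality with a random weight. Concentration inequalities are a classical part of Stein's method \cite{CGS}, and the use of monotonicity and a Skorohod integral in ours is inspired by \cite{SZ,LRPY}. Lower bounds by Stein's method go back to Hall and Barbour \cite{HB}. The lower bound for integer-valued variables is the one in \cite{En}.

We work with the distances
\[
\dW(X,Y):=\sup_{f}|\E f(X)-\E f(Y)|,\qquad
\dK(X,Y):=\sup_{t\in\R}|\P\{X\le t\}-\P\{Y\le t\}|,
\]
where $f$ runs through the $1$-Lipschitz functions. A standard Gaussian variable is denoted by $N$.

Section~\ref{sec:main} introduces the model and presents the results. The variance is studied in Section~\ref{sec:var}, and the remaining proofs are in Section~\ref{sec:proofs}.

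\section{Model and main results}\label{sec:main}

Let $\eta$ be a Poisson process on $\XX:=\R^d\times\R_+\times\R_+$ with intensity measure $\mu:=\lambda\otimes\theta\otimes\nu$. Here $\lambda$ is the Lebesgue measure, $\theta$ is finite on bounded sets, and $\nu$ is a probability measure. A point $\bx=(x,t_x,v_x)$ records the location, birth time and speed of a seed. Write $\by\prec\bx$ if $t_y<t_x$ and $\|x-y\|\le v_y(t_x-t_y)$, and put
\[
L_\bx:=\{\by:\by\prec\bx\},\qquad G_\bx:=\{\by:\bx\prec\by\},\qquad H_\bx:=\ind\{\eta(L_\bx)=0\}.
\]
Thus a seed $\bx\in\eta$ is exposed when $H_\bx=1$. For a window $W\subset\R^d$ and a horizon $a\in(0,\infty]$, let $h(\bx):=\ind\{x\in W,\,t_x\le a\}$ and
\[
F:=\sum_{\bx\in\eta}h(\bx)H_\bx,\qquad X:=\frac{F-\E F}{\sqrt{\Var F}}.
\]
Denote by $B_r(x)$ the ball with center $x$ and radius $r$, and by $\omega_d$ the volume of the unit ball. Let $\nu_u:=\int v^u\nu(\dd v)$, and let $V:=v^d$, where $v$ has law $\nu$. Then $\mu(L_\bx)=\nu_d\Lambda(t_x)$ and $\E H_\bx=w(t_x)$, where
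\[
\Lambda(t):=\omega_d\int_{[0,t]}(t-u)^d\,\theta(\dd u),\qquad w(t):=e^{-\nu_d\Lambda(t)}.
\]
Our assumptions are as follows.
\begin{enumerate}[(A)]
\item $W$ is a Borel set with $0<\lambda(W)<\infty$.
\item The restriction of $\theta$ to $[0,a]$ has at least two points in its support. If $a=\infty$, then also
\begin{equation}\label{eq:B}
\int e^{-\gamma\Lambda(t)}\,\theta(\dd t)<\infty\quad\text{for all }\gamma>0.
\end{equation}
\item $0<\nu_d<\infty$.
\end{enumerate}
For $a<\infty$, (B) and (C) exclude only cases in which $F$ is a Poisson variable, possibly zero. Indeed, if $\nu_d=\infty$, only seeds born at the left endpoint of the support of $\theta$ can be exposed. Condition \eqref{eq:B} is assumption (B) of \cite{BMT}. We do not claim that it is necessary for $a=\infty$, but some condition is. For instance, if $\theta$ lives on the integers and is defined recursively by $\theta(\{j\})=1/w(j)$, then $\E F=\infty$.

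Put $k(x,r):=\lambda(W\cap B_r(x))$ and define $S>0$ and $\Delta$ by
\begin{align*}
S^2&:=\lambda(W)+\iint k(x,v)^2\,\dd x\,\nu(\dd v),\\
\Delta&:=\frac1S+\frac1{S^2}\iint\frac{k(x,v)^3}{S+k(x,v)}\,\dd x\,\nu(\dd v).
\end{align*}
Both are finite under (A) and (C). Our main result says that $\Delta$ is the error of Gaussian approximation.

\begin{theorem}\label{thm:main}
Assume (A)--(C). Then
\[
c\min\{1,\Delta\}\le \dW(X,N),\ \dK(X,N)\le C\min\{1,\Delta\}.
\]
The constant $C<\infty$ depends only on $d,\theta,a$ and $\nu_d$. The constant $c>0$ depends only on $d,\theta,a$ and $\nu$.
\end{theorem}

Since $k(x,v)\le\omega_dv^d$ and $\int k(x,v)\dd x=\omega_dv^d\lambda(W)$, both distances are at most
\begin{equation}\label{eq:3d}
\frac{C}{\sqrt{\lambda(W)}}+C\,\E\Big[V^2\min\Big\{1,\frac{V}{\sqrt{\lambda(W)}}\Big\}\Big]\le\frac{C'\nu_{3d}}{\sqrt{\lambda(W)}}.
\end{equation}
This improves Theorem~2.1 of \cite{BMT}, whose bounds need $\nu_{7d}<\infty$ and are never of smaller order than $\lambda(W)^{-1/2}$. If only $\nu_{2d}<\infty$, then \eqref{eq:3d} still gives a central limit theorem along any sequence of windows whose volumes tend to infinity.

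No variance condition appears above, because of the following result.

\begin{prop}\label{prop:var}
Assume (A)--(C). Then $cS^2\le\Var F\le CS^2$, with positive constants depending only on $d,\theta,a$ and $\nu_d$. In particular, $\Var F\ge c\lambda(W)$.
\end{prop}

This confirms the lower bound expected in \cite{BMT} for $\tau>d-1$. For a constant speed, it shows that the variance has the order of the volume for every $\theta$ satisfying (B).

Next, fix $W$. For real $n\ge1$, let $F_n$ and $X_n$ correspond to the window $n^{1/d}W$. Put
\[
M(x):=\E[V\min\{V,x\}],\qquad s_n:=\sqrt{nM(n)}.
\]
We write $\asymp$ when the ratio of the two sides lies between two positive constants.

\begin{theorem}\label{thm:scale}
Assume (A)--(C). Uniformly in $n\ge1$, we have $\Var F_n\asymp s_n^2$ and
\[
\dW(X_n,N)\asymp\dK(X_n,N)\asymp\Delta_n:=\frac{\E\big[V\min\{V,n\}\min\{1,V/s_n\}\big]}{M(n)}.
\]
Furthermore,
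\begin{enumerate}[(i)]
\item $X_n$ converges in distribution to $N$ if and only if $M(x^2)/M(x)\to1$ as $x\to\infty$;
\item the distances are $O(n^{-1/2})$ if and only if $\nu_{3d}<\infty$.
\end{enumerate}
\end{theorem}

For example, let $\P\{V>x\}\asymp x^{-\alpha}$ for large $x$. The exact rate is $n^{-1/2}$ for $\alpha>3$, $n^{-1/2}\log n$ for $\alpha=3$, and $n^{1-\alpha/2}$ for $2<\alpha<3$. For $1<\alpha\le2$, $X_n$ does not converge to $N$. If $\P\{V>x\}\asymp x^{-2}/\log x$, then $\nu_{2d}=\infty$, yet $X_n$ converges to $N$ at the rate $1/\log\log n$.

For regularly varying tails, a different normalization produces a limit.

\begin{theorem}\label{thm:stable}
Assume (A)--(C) and $\nu_{2d}=\infty$. Let $V_1,V_2,\dots$ be independent copies of $V$. Suppose that $b_n^{-1}\sum_{i\le n}(V_i-\nu_d)$ converges in distribution to a non-degenerate stable variable $Z$ of index $\alpha\in(1,2]$. Then, along the integers,
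\[
\frac{F_n-\E F_n}{b_n}\xrightarrow{\ d\ }-\Big(\lambda(W)\int\psi^\alpha\,\dd\theta\Big)^{1/\alpha}Z,
\]
where $\psi(t):=\omega_d\int\ind\{t<u\le a\}(u-t)^dw(u)\,\theta(\dd u)$.
\end{theorem}

Finally, we extend Corollary~2.5 of \cite{BMT} on growing intensities to all $\tau>-1$ and to the optimal moment.

\begin{corollary}\label{cor:int}
Assume (A) and (C), and let $\theta(\dd t)=t^\tau\dd t$ with $\tau>-1$. Let $X^{(s)}$ be the analogue of $X$ for the intensity measure $s\mu$. If $s\nu_da^{d+\tau+1}\ge1$, then both distances between $X^{(s)}$ and $N$ are at most
\[
C\,\frac{\nu_{3d}}{\nu_d^3}\Big(s\lambda(W)(s\nu_d)^{-\frac{\tau+1}{d+\tau+1}}\Big)^{-1/2},
\]
where $C$ depends only on $d$ and $\tau$. For fixed $W,a,\nu$ and $s\to\infty$, they are $O(s^{-d/(2(d+\tau+1))})$ if and only if $\nu_{3d}<\infty$.
\end{corollary}

\section{Variance estimation}\label{sec:var}

If $a<\infty$, restricting $\theta$ to $[0,a]$ leaves $F$ unchanged and makes \eqref{eq:B} true. So we assume \eqref{eq:B} throughout. Fix finite numbers $0\le t_1<t_2\le a_0\le a$ with $\theta([0,t_1])>0$ and $\theta([t_2,a_0])>0$. Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ depend only on $d,\theta,\nu_d,t_1,t_2,a_0$.

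We have $\Lambda(t)\ge c(t-t_1)^d$ for $t\ge t_1$. Also, $\theta([0,t])w(t)^\gamma\le\int w^\gamma\dd\theta$, because $w$ is non-increasing. Hence
\begin{equation}\label{eq:th}
\int(1+t)^j\big(1+\theta([0,t])\big)w(t)^\gamma\,\theta(\dd t)<\infty,\qquad j,\gamma>0.
\end{equation}

For a functional $Y$ of $\eta$, write $Y^{+\bx}:=Y(\eta+\delta_\bx)$ and $D_\bx Y:=Y^{+\bx}-Y$, and let $\|Y\|_p$ be the norm in $L^p(\P)$. We use the Mecke formula $\E\sum_{\bx\in\eta}Y_\bx=\int\E Y_\bx^{+\bx}\mu(\dd\bx)$ and its multivariate version. For $Y\in L^2(\P)$, the Fock space representation and the Poincar\'e inequality \cite[Section~1]{LP} give
\begin{equation}\label{eq:fock}
\int(\E D_\bx Y)^2\mu(\dd\bx)+\frac12\iint(\E D_\by D_\bx Y)^2\mu(\dd\bx)\mu(\dd\by)\le\Var Y\le\int\E(D_\bx Y)^2\mu(\dd\bx).
\end{equation}

Put $\ell(\bx):=1+\mu(L_\bx)=1-\log w(t_x)$ and
\[
\bar w(\bx):=h(\bx)\ell(\bx)w(t_x)^{1/12},\qquad m(\dd\bx):=h(\bx)w(t_x)^{1/13}\mu(\dd\bx).
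\]
For each fixed $j$, the function $\ell^j\bar w$ is bounded and $\ell^j\bar w\,\dd\mu\le C\,\dd m$. Define
\[
\beta_\bx:=\sum_{\bz\in\eta\cap G_\bx}h(\bz)H_\bz,\qquad A(\bx):=\E\beta_\bx=\int_{G_\bx}h(\bz)w(t_z)\mu(\dd\bz),\qquad\rho(\bx):=m(G_\bx).
\]
So $\beta_\bx$ is the number of counted seeds that an extra seed at $\bx$ would cover. By \eqref{eq:th} and Fubini's theorem,
\begin{equation}\label{eq:rho}
A(\bx)\le\rho(\bx)\le Cv_x^d,\qquad m(\XX)+\int(\bar w+\rho)\,\dd\mu\le C\lambda(W).
\end{equation}
The difference operators are
\begin{align*}
D_\bx F&=h(\bx)H_\bx-\beta_\bx,\qquad D_\by H_\bx=-\ind_{L_\bx}(\by)H_\bx,\\
D_\by\beta_\bx&=\ind_{G_\bx}(\by)h(\by)H_\by-\sum_{\bz\in\eta\cap G_\bx\cap G_\by}h(\bz)H_\bz.
\end{align*}
Introduce
\[
J_\bx:=h(\bx)\ell(\bx)H_\bx+\int_{G_\bx}h(\bz)H_\bz\,\mu(\dd\bz)+\sum_{\bz\in\eta\cap G_\bx}h(\bz)\ell(\bz)H_\bz.
\]
The formulas above show that $|D_\by D_\bx F|\le J_\bx+1$ and
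\begin{equation}\label{eq:J}
\max\Big\{\beta_\bx,\ |D_\bx F|,\ \int|D_\by\beta_\bx|\,\mu(\dd\by),\ \int|D_\by D_\bx F|\,\mu(\dd\by)\Big\}\le J_\bx.
\end{equation}

\begin{lemma}\label{lem:mom}
For $p\in\{1,\dots,12\}$ and Borel $B\subset\XX$,
\[
\E\Big(\sum_{\bz\in\eta\cap B}h(\bz)\ell(\bz)H_\bz\Big)^p\le C\big(m(B)+m(B)^p\big),\qquad
\E J_\bx^p\le C\big(\bar w+\rho+\rho^p\big)(\bx).
\]
In particular, $\|J_\bx\|_{12}\le C(1+\rho(\bx))$.
\end{lemma}

\begin{proof}
Expand the power, group equal points, and apply the Mecke formula. A term with $i\le p$ distinct points becomes an $i$-fold integral. Adding points can only decrease the indicators, and H\"older's inequality gives $\E[H_{\bz_1}\cdots H_{\bz_i}]\le\prod_lw(t_{z_l})^{1/12}$. So the term is at most $Cm(B)^i$, which proves the first bound.

This bound also handles the third summand of $J_\bx$. The first summand has $p$-th moment at most $C\bar w(\bx)$. The second has $L^p$-norm at most $\rho(\bx)$ by Minkowski's inequality.
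\end{proof}

Taking $B=\XX$, we see that $F$ and $\int|D_\bx F|\mu(\dd\bx)$ are square integrable.

\begin{lemma}\label{lem:comp}
Let $\Phi:\R_+\to\R_+$ be convex, with $\Phi(0)=0$ and $\Phi(ru)\le r^3\Phi(u)$ for $r\ge1$. Then, with constants not depending on $\Phi$,
\[
\int\Phi(A)\,\dd\mu\asymp\int\Phi(\rho)\,\dd\mu\asymp\iint\Phi(k(x,v))\,\dd x\,\nu(\dd v).
\]
\end{lemma}

\begin{proof}
Put $I(r):=\int\Phi(k(x,r))\dd x$. A ball of radius $ur$ is covered by $j\le C(1+u)^d$ balls of radius $r$, and $\Phi(\sum_{i\le j}y_i)\le j^2\sum_{i\le j}\Phi(y_i)$. Hence
\[
I(ur)\le C(1+u)^{3d}I(r).
\]
For $t_x\le t_1$ we have $A(\bx)\ge w(a_0)\theta([t_2,a_0])\,k(x,(t_2-t_1)v_x)$. Therefore $\int\Phi(A)\dd\mu\ge c\int I\,\dd\nu$.

On the other hand, $\rho(\bx)\le\int_{[t_x,\infty)}k(x,uv_x)w(u)^{1/13}\theta(\dd u)$. Jensen's inequality and \eqref{eq:th} give
\[
\int\Phi(\rho)\,\dd\mu\le C\iint\theta([0,u])\,I(uv)\,w(u)^{1/13}\theta(\dd u)\nu(\dd v)\le C\int I\,\dd\nu.
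\]
Since $A\le\rho$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
By \eqref{eq:fock}--\eqref{eq:J} and the two lemmas,
\[
\Var F\le C\int(\bar w+\rho+\rho^2)\,\dd\mu\le CS^2.
\]

For the lower bound, put $f_1(\bx):=\E D_\bx F=h(\bx)w(t_x)-A(\bx)$ and $f_2(\bx,\by):=\E D_\by D_\bx F$. If neither $\bx\prec\by$ nor $\by\prec\bx$, then
\begin{equation}\label{eq:twin}
f_1(\bx)+f_2(\bx,\by)=h(\bx)w(t_x)-\int_{G_\bx\setminus G_\by}h(\bz)w(t_z)\,\mu(\dd\bz).
\end{equation}
We choose $\by$ so close to $\bx$ that the integral is small.

Let $v_0:=(2\nu_d)^{1/d}$, so that $\nu([0,v_0])\ge1/2$. For $\delta\in(0,1]$ there are intervals $I\subset[0,a_0]$ and $I'\subset[0,v_0]$ of length at most $\delta$ with $\theta(I)\ge c\delta$ and $\nu(I')\ge c\delta$. Consider $\bx=(x,t,v)$ and $\by=(x+e,t',v')$, where
\[
t,t'\in I,\qquad v,v'\in I',\qquad v_0\delta<\|e\|<2v_0\delta.
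\]
Since $\|e\|>v_0|t-t'|$, identity \eqref{eq:twin} applies.

At a time $u>t$, the section of $G_\bx\setminus G_\by$ lies in the shell
\[
\big\{z:\ v(u-t)-\delta(u+3v_0)\le\|z-x\|\le v(u-t)\big\},
\]
whose volume is at most $C\delta(1+u)^d$. By Minkowski's inequality and \eqref{eq:th}, the integral in \eqref{eq:twin}, as a function of $x$, has $L^2(\lambda)$-norm at most $C\delta\sqrt{\lambda(W)}$. Fix $\delta$ so that $C\delta\le w(a_0)/2$. Then
\[
\int\big(f_1(\bx)+f_2(\bx,\by)\big)^2\dd x\ge\tfrac14w(a_0)^2\lambda(W).
\]
Integrating over $t,t',v,v',e$ and using \eqref{eq:fock}, we obtain
\[
c\lambda(W)\le\int f_1^2\,\dd\mu+\int f_2^2\,\dd\mu^2\le2\Var F.
\]
Finally, $\int A^2\dd\mu\le2\int f_1^2\dd\mu+C\lambda(W)\le C\Var F$. Lemma~\ref{lem:comp} now yields $S^2\le C\Var F$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Write $\sigma^2:=\Var F$ and $\chi:=\min\{1,\rho/\sigma\}$. We combine Proposition~\ref{prop:var} with Lemma~\ref{lem:comp} for the convex functions $u^2$ and $u^3/(S+u)$. This gives
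\begin{gather}
\int(\bar w+\rho+\rho^2)\,\dd\mu\le C\sigma^2,\label{eq:s2}\\
\Delta\asymp\frac1\sigma+\frac1{\sigma^2}\int\rho^2\chi\,\dd\mu\asymp\frac1\sigma+\frac1{\sigma^2}\int A^2\min\{1,A/\sigma\}\,\dd\mu.\label{eq:Delta}
\end{gather}

Let $\E_\bx$ be the operation of integrating out all seeds whose first spatial coordinate is at least that of $x$. It is the conditional expectation given the remaining seeds. Ties in this ordering form $\mu$-null sets, so \cite[Theorem~1.5]{LP} gives
\begin{equation}\label{eq:cov}
\Cov(Y,Y')=\int\E\big[\E_\bx(D_\bx Y)\,\E_\bx(D_\bx Y')\big]\mu(\dd\bx),\qquad Y,Y'\in L^2(\P).
\end{equation}
Define
\[
\pi_\bx:=h(\bx)H_\bx-\int_{G_\bx}h(\bz)\,\E_\bx H_\bz\,\mu(\dd\bz),\qquad T:=\int\pi_\bx D_\bx F\,\mu(\dd\bx).
\]
By Minkowski's inequality, $\|\pi_\bx\|_2\le\bar w(\bx)+\rho(\bx)$. Together with Lemma~\ref{lem:mom} and \eqref{eq:s2}, this shows that $T$ is integrable. The same bounds justify the uses of Fubini's theorem below.

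\begin{lemma}\label{lem:id}
For a Lipschitz function $f$,
\begin{equation}\label{eq:id0}
\Cov(F,f(X))=\int\E[\pi_\bx D_\bx f(X)]\,\mu(\dd\bx).
\end{equation}
Consequently, with $r_f(u,y):=\int_0^y\big(f'(u+s/\sigma)-f'(u)\big)\dd s$,
\begin{equation}\label{eq:id}
\E[Xf(X)-f'(X)]=\frac{\Cov(T,f'(X))}{\sigma^2}+\frac1{\sigma^2}\int\E\big[\pi_\bx r_f(X,D_\bx F)\big]\mu(\dd\bx).
\end{equation}
\end{lemma}

\begin{proof}
By the Mecke formula,
\[
\Cov(F,f(X))=\int h(\bz)\Big(\E[H_\bz D_\bz f(X)]+\Cov(H_\bz,f(X))\Big)\mu(\dd\bz).
\]
By \eqref{eq:cov}, the inner covariance equals $-\int_{L_\bz}\E[(\E_\bx H_\bz)D_\bx f(X)]\mu(\dd\bx)$. Changing the order of integration proves \eqref{eq:id0}. The choice $f(u)=u$ gives $\E T=\sigma^2$. Now \eqref{eq:id} follows from $\sigma D_\bx f(X)=f'(X)D_\bx F+r_f(X,D_\bx F)$.
\end{proof}

In the next three lemmas we assume that $\sigma\ge1$. The first is the weighted concentration inequality. For a functional $\Xi$, put
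\[
\|\Xi\|_*:=\|\Xi\|_2+\E\int|D_\bx\Xi|\,\mu(\dd\bx).
\]

\begin{lemma}\label{lem:conc}
There is a constant $C_0$ such that $b:=C_0\sigma\Delta\ge1$ and the following holds. If $b\le\sigma$, then for all $\zeta\in\R$, $r\ge b$ and $\Xi\ge0$,
\[
\E\big[\Xi\,\ind\{|F-\zeta|\le r\}\big]\le\frac{Cr}{\sigma}\|\Xi\|_*.
\]
\end{lemma}

\begin{proof}
Let $u_\bx$ be the point of $[-b,b]$ nearest to $D_\bx F$, and let $Q:=\int u_\bx^2\,\mu(\dd\bx)$. Apply Lemma~\ref{lem:mom} with $p=3$ where $\rho\le\sigma$ and with $p=2$ elsewhere. By \eqref{eq:s2} and \eqref{eq:Delta},
\[
\int\E\big[J_\bx^2\min\{1,J_\bx/\sigma\}\big]\mu(\dd\bx)\le C\int\Big(\frac{\bar w+\rho}{\sigma}+\rho^2\chi\Big)\dd\mu\le C_1\sigma^2\Delta.
\]
If $|D_\bx F|>b$, then $\min\{1,J_\bx/\sigma\}\ge b/\sigma$. So the Poincar\'e inequality gives
\[
\E Q\ge\int\E(D_\bx F)^2\mu(\dd\bx)-\frac\sigma b\,C_1\sigma^2\Delta\ge\frac{\sigma^2}2,
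\]
provided that $C_0\ge2C_1$. We take $C_0$ so large that also $b\ge1$, which is possible by \eqref{eq:Delta}. Since $|D_\by u_\bx|\le|D_\by D_\bx F|$, we have $|D_\by Q|\le2bJ_\by$ by \eqref{eq:J}. Thus $\Var Q\le Cb^2\sigma^2$.

Consider the Skorohod integral $I:=\sum_{\bx\in\eta}u_\bx(\eta-\delta_\bx)-\int u_\bx\,\mu(\dd\bx)$. Its isometry property (see \cite[Proposition~2.3]{LPS}, and \cite[Section~3]{LP} for this pathwise form) implies
\[
\E I^2\le\E\int u_\bx^2\,\mu(\dd\bx)+\E\iint(D_\by u_\bx)^2\mu(\dd\by)\mu(\dd\bx).
\]
The right-hand side is at most $\int\E[2J_\bx^2+J_\bx]\mu(\dd\bx)\le C\sigma^2$.

Let $\phi(y)$ be the point of $[-2r,2r]$ nearest to $y-\zeta$. Then $u_\bx D_\bx\phi(F)\ge0$ always. On the event $E:=\{|F-\zeta|\le r\}$ we even have $u_\bx D_\bx\phi(F)\ge u_\bx^2$, because $r\ge b$. Assume that $\|\Xi\|_*<\infty$. The Mecke formula gives $\E[I\,\Xi\,\phi(F)]=\E\int u_\bx D_\bx(\Xi\phi(F))\mu(\dd\bx)$. Hence
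\begin{align*}
\E[\Xi\ind_EQ]&\le\E\int\Xi\,u_\bx D_\bx\phi(F)\,\mu(\dd\bx)\\
&=\E[I\,\Xi\,\phi(F)]-\E\int u_\bx\phi(F^{+\bx})D_\bx\Xi\,\mu(\dd\bx)\le Cr\sigma\|\Xi\|_*.
\end{align*}
It follows that
\[
\frac{\sigma^2}2\,\E[\Xi\ind_E]\le\E[\Xi\ind_EQ]+\sqrt{\Var Q}\,\|\Xi\|_2\le Cr\sigma\|\Xi\|_*.\qedhere
\]
\end{proof}

We apply \eqref{eq:id} in two cases.
\begin{enumerate}[(a)]
\item $|f'|\le1$ and $f'$ is $2$-Lipschitz. Here we put $b:=1$.
\item $f$ is the bounded solution of $f'(u)-uf(u)=\ind\{u\le\zeta\}-\P\{N\le\zeta\}$, with $f'$ defined everywhere by this equation. Here $b$ is as in Lemma~\ref{lem:conc}, and we assume that $b\le\sigma$.
\end{enumerate}
In case (b), $|f'|\le1$ and $|(u+s)f(u+s)-uf(u)|\le(1+|u|)|s|$, see \cite[Lemma~2.3]{CGS}. Put $R_\by:=1+\beta_\by\ge|D_\by F|$. In both cases,
\[
|f'(X+s/\sigma)-f'(X)|\le\Omega_\by\qquad\text{for }|s|\le R_\by,
\]
where
\[
\Omega_\by:=2(1+|X|)\min\{1,R_\by/\sigma\}+\ind\{|F-\E F-\sigma\zeta|\le R_\by\}
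\]
and the indicator is omitted in case (a). Put $\kappa:=b/\sigma+\chi$.

Call a functional $U$ a \emph{weight on} $B\subset\XX$ if it takes values in $[0,1]$, depends only on the restriction of $\eta$ to $B$, and does not increase when a point is added. We then write $[U]:=(1+\mu(B))\|U\|_4$. Note that $|D_\by U|\le\ind_B(\by)U$. Also, $\E_\by U$ is again a weight on $B$, with $[\E_\by U]\le[U]$.

\begin{lemma}\label{lem:reg}
In both cases, for every weight $U$ on a set $B$ of finite measure, $\by\in\XX$ and $j\in\{0,1\}$,
\begin{equation}\label{eq:reg}
\E[UR_\by^j\Omega_\by]\le C[U](1+\rho(\by))^j\kappa(\by).
\end{equation}
Moreover,
\begin{equation}\label{eq:covU}
|\Cov(U,f'(X))|\le C[U]\int_B\kappa\,\dd\mu.
\end{equation}
\end{lemma}

\begin{proof}
We drop the argument $\by$. By H\"older's inequality and Lemma~\ref{lem:mom}, the first summand of $\Omega$ contributes to \eqref{eq:reg} at most
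\[
4\|U\|_4\big\|R^j\min\{1,R/\sigma\}\big\|_4\le C\|U\|_4(1+\rho)^j\min\{1,(1+\rho)/\sigma\}.
\]
This is of the required form.

It remains to treat the indicator in case (b). For $0\le i\le3$,
\[
|D_\bx(UR^i)|\le\ind_B(\bx)UR^i+iU(R+1)^{i-1}|D_\bx\beta_\by|,
\]
because $1\le R^{+\bx}\le R+1$. So \eqref{eq:J} and Lemma~\ref{lem:mom} give $\|UR^i\|_*\le C[U](1+\rho)^i$. With $r:=b+\rho$ and $\zeta':=\E F+\sigma\zeta$,
\[
\ind\{|F-\zeta'|\le R\}\le\ind\{|F-\zeta'|\le r\}+\sum_{l\ge1}4^{1-l}\frac{R^2}{r^2}\ind\{|F-\zeta'|\le2^lr\}.
\]
Applying Lemma~\ref{lem:conc} to each term, we get
\[
\E\big[UR^j\ind\{|F-\zeta'|\le R\}\big]\le\frac{Cr}\sigma\Big(\|UR^j\|_*+\frac{\|UR^{j+2}\|_*}{r^2}\Big)\le\frac{Cr}\sigma[U](1+\rho)^j.
\]
The left-hand side is also at most $C[U](1+\rho)^j$. Since $\min\{1,r/\sigma\}\le\kappa$, this proves \eqref{eq:reg}.

Finally, \eqref{eq:cov} gives $|\Cov(U,f'(X))|\le\int_B\E[(\E_\by U)\Omega_\by]\mu(\dd\by)$. So \eqref{eq:covU} follows from \eqref{eq:reg}.
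\end{proof}

For $K\ge1$, call $\by$ \emph{fast} if $v_y^d>K$, and \emph{slow} otherwise. Slow points satisfy $\rho(\by)\le CK$. The fast points of $L_\bz$ have measure $\eps_K\mu(L_\bz)$, where
\[
\eps_K:=\nu_d^{-1}\,\E[V\ind\{V>K\}].
\]
We have $\eps_K\le1$, and $\eps_K\to0$ as $K\to\infty$.

\begin{lemma}\label{lem:err}
In both cases, for every $K\ge1$,
\begin{align}
\frac1{\sigma^2}\int\E\big|\pi_\bx r_f(X,D_\bx F)\big|\,\mu(\dd\bx)&\le C\Big(\frac b\sigma+\Delta\Big),\label{eq:e1}\\
\frac1{\sigma^2}\big|\Cov(T,f'(X))\big|&\le C\Big(\frac{b+K}\sigma+\eps_K\Delta\Big).\label{eq:e2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma_\bx$ be the sum of $\delta_\bx$ and the restriction of $\mu$ to $G_\bx$. Then
\[
\pi_\bx=\int h(\bz)Y_{\bx,\bz}\,\Gamma_\bx(\dd\bz),
\]
where $Y_{\bx,\bx}:=H_\bx$ and $Y_{\bx,\bz}:=-\E_\bx H_\bz$ for $\bz\in G_\bx$. Each $|Y_{\bx,\bz}|$ is a weight on $L_\bz$, with $\|Y_{\bx,\bz}\|_8\le w(t_z)^{1/8}$. Also,
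\[
\int\bar w\,\dd\Gamma_\bx\le C(\bar w+\rho)(\bx)\le C(1+\rho(\bx)).
\]
Since $|r_f(X,D_\bx F)|\le R_\bx\Omega_\bx$, \eqref{eq:reg} bounds the integral in \eqref{eq:e1} by
\[
C\int(\bar w+\rho)(1+\rho)\kappa\,\dd\mu\le\frac{Cb}\sigma\int(\bar w+\rho+\rho^2)\,\dd\mu+C\int\rho^2\chi\,\dd\mu.
\]
Here we used $\bar w\le C$ and $\chi\le\rho/\sigma$. Now \eqref{eq:e1} follows from \eqref{eq:s2} and \eqref{eq:Delta}.

For \eqref{eq:e2}, fix $\bx$ and $\bz$, and write $Y:=Y_{\bx,\bz}$ and $g:=f'(X)$. The Mecke formula, applied to the sum $\beta_\bx$, gives
\begin{multline*}
\Cov(YD_\bx F,g)=h(\bx)\Cov(YH_\bx,g)\\
-\int_{G_\bx}h(\bz')\Big(\Cov(Y^{+\bz'}H_{\bz'},g)+\E\big[Y^{+\bz'}H_{\bz'}D_{\bz'}g\big]\Big)\mu(\dd\bz').
\end{multline*}
Up to sign, $Y^{+\bz'}H_{\bz'}$ is a weight $U$ on $L_\bz\cup L_{\bz'}$. Since $|Y^{+\bz'}|\le|Y|$, H\"older's inequality gives $h(\bz)h(\bz')[U]\le\bar w(\bz)\bar w(\bz')$. The same holds for $YH_\bx$, with $\bz'=\bx$.

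For a function $\phi\ge0$, put $\phi^*(\bz):=\int_{L_\bz}\phi\,\dd\mu$. By Lemma~\ref{lem:reg}, $|\Cov(T,g)|$ is at most
\begin{multline*}
C\iiint\bar w(\bz)\bar w(\bz')\big(\kappa^*(\bz)+\kappa^*(\bz')+\ind_{G_\bx}(\bz')\kappa(\bz')\big)\Gamma_\bx(\dd\bz)\Gamma_\bx(\dd\bz')\mu(\dd\bx)\\
\le C\int\bar w\,\big[(1+\rho)\kappa^*+(1+\rho)^*(\kappa^*+\kappa)\big]\dd\mu.
\end{multline*}
In this step, one of the two inner integrals was bounded by $C(1+\rho(\bx))$, and the order of the other two was changed.

The function $\bar w$ and the starred functions do not depend on the speed coordinate. By \eqref{eq:rho}, integration over the speed turns $\rho$ into at most $C$, and $\kappa$ into at most $Cb/\sigma$. Therefore
\begin{equation}\label{eq:mid}
|\Cov(T,g)|\le C\int\bar w\,(\ell+\rho^*)\Big(\frac{\ell b}\sigma+\chi^*\Big)\dd\mu.
\end{equation}

To bound $\rho^*\chi^*$, split $L_\bz$ into its slow part and its fast part $B$. Since $\chi$ is a non-decreasing function of $\rho$, Chebyshev's integral inequality gives $\int_B\rho\,\dd\mu\int_B\chi\,\dd\mu\le\mu(B)\int_B\rho\chi\,\dd\mu$. In the other products, at least one factor is an integral over slow points. Using $\chi\le\rho/\sigma$, we get
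\[
\rho^*\chi^*\le\frac{CK}\sigma\,\ell\rho^*+\eps_K\,\ell\,(\rho\chi)^*.
\]
Finally, $\int\ell\bar w\phi^*\dd\mu\le C\int\phi^*\dd m=C\int\phi\rho\,\dd\mu$ for every $\phi\ge0$. So \eqref{eq:mid} is at most
\[
\frac{C(b+K)}\sigma\Big(\lambda(W)+\int\rho^2\dd\mu\Big)+C\eps_K\int\rho^2\chi\,\dd\mu.
\]
This proves \eqref{eq:e2}.
\end{proof}

The last lemma says that a seed which covers many others has an almost deterministic effect.

\begin{lemma}\label{lem:lln}
For every $\eps>0$ there is $\rho_0\ge1$, depending also on $\eps$ and $\nu$ but not on $W$, such that
\[
\|\pi_\bx+A(\bx)\|_2+\|D_\bx F+A(\bx)\|_2\le\eps\rho(\bx)\qquad\text{whenever }\rho(\bx)\ge\rho_0.
\]
\end{lemma}

\begin{proof}
Let $\tilde\beta_\bx:=\int_{G_\bx}h(\bz)H_\bz\,\mu(\dd\bz)$. Then $\E\tilde\beta_\bx=A(\bx)$ and $\pi_\bx=h(\bx)H_\bx-\E_\bx\tilde\beta_\bx$. So the left-hand side is at most $2+\sqrt{\Var\tilde\beta_\bx}+\sqrt{\Var\beta_\bx}$.

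We apply the Poincar\'e inequality, the Mecke formula and the bound $\E H_\bz H_{\bz'}\le\sqrt{w(t_z)w(t_{z'})}$. Both variances are then at most
\[
C\rho(\bx)+C\int_{G_\bx}\int_{G_\bx}\bar w(\bz)\bar w(\bz')\,\mu(L_\bz\cap L_{\bz'})\,\mu(\dd\bz')\mu(\dd\bz).
\]
The fast points of $L_\bz\cap L_{\bz'}$ contribute at most $C\eps_K\rho(\bx)^2$. The slow points contribute at most
\[
C\int_{G_\bx}\bar w(\bz)\int_{L_\bz}\ind\{v_y^d\le K\}\rho(\by)\,\mu(\dd\by)\mu(\dd\bz)\le CK\rho(\bx).
\]
It remains to choose first $K$ and then $\rho_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathfrak d:=\min\{\dW(X,N),\dK(X,N)\}$. For a Lipschitz function $\phi$ with integrable derivative,
\begin{equation}\label{eq:test}
|\E\phi(X)-\E\phi(N)|\le\mathfrak d\,\max\Big\{\sup|\phi'|,\int|\phi'|\Big\}.
\end{equation}
Let $\phi$ be the distance to the union of the lattice $\sigma^{-1}(\mathbb Z-\E F)$ and the complement of $(-1,1)$. Then $\phi(X)=0$. The lattice cuts $(-1,1)$ into at most $2\sigma+2$ intervals, so $\int\phi\ge1/(2\sigma+2)$. Hence
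\begin{equation}\label{eq:lat}
\mathfrak d\ge\frac{c}{1+\sigma}.
\end{equation}
Both distances are at most $2$, and $\Delta\ge c/\sigma$. This settles the case $\sigma<1$, so let $\sigma\ge1$.

\emph{Upper bound.} For a $1$-Lipschitz function $\phi$, the Stein equation $f'(u)-uf(u)=\phi(u)-\E\phi(N)$ has a solution as in case (a), see \cite[Lemma~2.4]{CGS}. So \eqref{eq:id} and Lemma~\ref{lem:err} with $K=1$ give $\dW(X,N)\le C\Delta$. If $C_0\Delta\le1$, then case (b) gives $\dK(X,N)\le C\Delta$ in the same way. If $C_0\Delta>1$, this bound is trivial.

\emph{Lower bound.} Take $f(u):=e^{-(u-2)^2/2}$, which falls under case (a). Since $\E[Nf(N)-f'(N)]=0$, \eqref{eq:test} bounds the left-hand side of \eqref{eq:id} by $C\mathfrak d$ in absolute value. By \eqref{eq:e2},
\begin{equation}\label{eq:l1}
\frac1{\sigma^2}\Big|\int\E\big[\pi_\bx r_f(X,D_\bx F)\big]\mu(\dd\bx)\Big|\le C\Big(\mathfrak d+\frac K\sigma+\eps_K\Delta\Big).
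\end{equation}

We now replace $\pi_\bx$ and $D_\bx F$ by $-A=-A(\bx)$. The error in the integrand is
\[
(\pi_\bx+A)\,r_f(X,D_\bx F)+A\big(r_f(X,-A)-r_f(X,D_\bx F)\big).
\]
We have $|r_f(u,y)|\le2|y|\min\{1,|y|/\sigma\}$ and $|\partial_yr_f(u,y)|\le2\min\{1,|y|/\sigma\}$. If $\rho(\bx)\ge\rho_0$, then the Cauchy--Schwarz inequality and Lemmas~\ref{lem:mom} and~\ref{lem:lln} bound the mean absolute error by $C\eps\rho^2\chi$. If $\rho(\bx)<\rho_0$, it is at most
\[
\frac C\sigma\big(\|\pi_\bx\|_2\|D_\bx F\|_4^2+A^3\big)\le\frac{C\rho_0^2}\sigma(\bar w+\rho).
\]
So \eqref{eq:l1}, \eqref{eq:s2} and \eqref{eq:Delta} give
\begin{equation}\label{eq:l2}
\frac1{\sigma^2}\int A\,\E r_f(X,-A)\,\dd\mu\le C\Big(\mathfrak d+\frac{K+\rho_0^2}\sigma+(\eps+\eps_K)\Delta\Big).
\end{equation}

Next, \eqref{eq:test} applied to $r_f(\cdot,-A)$ yields $\E r_f(X,-A)\ge\E r_f(N,-A)-CA\mathfrak d$. The function $q(t):=\E f(N+t)=2^{-1/2}e^{-(t-2)^2/4}$ satisfies $q''>0$ on $(-\infty,0]$. By Taylor's formula,
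\[
\E r_f(N,-A)=\sigma\int_0^{A/\sigma}\Big(\frac A\sigma-t\Big)q''(-t)\,\dd t\ge cA\min\{1,A/\sigma\}.
\]
Insert these two bounds in \eqref{eq:l2}, and use \eqref{eq:s2} and \eqref{eq:Delta} again. We obtain
\[
\Delta\le C\Big(\mathfrak d+\frac{K+\rho_0^2}\sigma+(\eps+\eps_K)\Delta\Big).
\]
Choose $\eps$ and $K$ so that $C(\eps+\eps_K)\le1/2$. This choice does not depend on $W$. Since $1/\sigma\le C\mathfrak d$ by \eqref{eq:lat}, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
Here the constants may also depend on $W$ and $\nu$. Let $k_n$ be the function $k$ for the window $n^{1/d}W$, and let $\Phi$ be as in Lemma~\ref{lem:comp}. Writing $\wedge$ for the minimum, we claim that
\begin{equation}\label{eq:kn}
\int\Phi(k_n(x,v))\,\dd x\asymp\max\{v^d,n\}\,\Phi(v^d\wedge n).
\end{equation}
The upper bound holds because $k_n\le C(v^d\wedge n)$, $\int k_n\dd x\asymp nv^d$, and $\Phi(u)/u$ is non-decreasing. For the lower bound, replace $W$ by a bounded subset of positive volume. Then $k_n(\cdot,v)$ vanishes outside a ball of volume $C\max\{v^d,n\}$, and Jensen's inequality on this ball gives the claim.

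We have $M(1)\le M(n)\le n\nu_d$, so $s_n\le Cn$. Hence \eqref{eq:kn} yields $S\asymp s_n$ and $\Delta\asymp s_n^{-1}+\Delta_n$. Using $1/\min\{1,V/s_n\}\le1+s_n/V$, the Cauchy--Schwarz inequality gives
\[
M(n)^2\le M(n)\Delta_n\big(M(n)+\nu_ds_n\big)\le CM(n)\Delta_ns_n.
\]
Thus
\begin{equation}\label{eq:Dn}
\Delta_n\ge c\sqrt{M(n)/n}\ge c/s_n,
\end{equation}
and so $\Delta\asymp\Delta_n\le1$. The first assertions now follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:var}.

(i) Convergence to $N$ is equivalent to $\dK(X_n,N)\to0$, that is, to $\Delta_n\to0$. Suppose that $M(x^2)\sim M(x)$, and put $y:=n^{1/4}$. For large $n$, on $\{V>2y\}$ we have $V\wedge n\le2(V\wedge n-V\wedge y)$. Hence
\[
\Delta_n\le\frac{2y}{s_n}+2\Big(1-\frac{M(y)}{M(n)}\Big)\to0.
\]

Conversely, let $\Delta_n\to0$. We have $M(n)-M(s_n)\le\Delta_nM(n)$. Also $s_n=o(n)$, because $M(n)=o(n)$ by dominated convergence. So $M(s_n)\sim M(n)$ and $M(n/2)\sim M(n)$. The latter relation gives $M(n)=O(n^{1/4})$, and so $s_n\le n^{2/3}$ for large $n$. Therefore $M(n^{2/3})\sim M(n)$. Applying this twice and using monotonicity, we get $M(n^{1/2})\sim M(n)$.

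(ii) Sufficiency follows from \eqref{eq:3d}. Conversely, if $\Delta_n=O(n^{-1/2})$, then $M$ is bounded by \eqref{eq:Dn}. So $\E[V(V\wedge n)(V\wedge s_n)]=s_nM(n)\Delta_n$ is bounded. Letting $n\to\infty$ gives $\E V^3<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We use the standard description of domains of attraction \cite[Sections~VIII.9 and~XVII.5]{Fe}. It shows that $M$ is regularly varying with index $2-\alpha$, and that $nM(b_n)/b_n^2$ has a finite positive limit. Hence $n/b_n^2\to0$, $b_n/n\to0$, and
\begin{equation}\label{eq:rv}
\limsup_{n\to\infty}\frac n{b_n}\E\big[V\min\{1,\eps V/b_n\}\big]\le C\eps^{\alpha-1},\qquad\eps\in(0,1].
\end{equation}
Put $\Psi(y):=e^{-iy}-1+iy$. Since $Z$ is strictly stable, we also have
\begin{equation}\label{eq:cf}
n\,\E\Psi(uyV/b_n)\to y^\alpha\log\E e^{-iuZ},\qquad y\ge0,\ u\in\R.
\end{equation}
Below, $u$ stays in a bounded interval, on which the constants may depend, as well as on $W$ and $\nu$. All objects refer to the window $n^{1/d}W$.

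Let $\varphi_n$ be the characteristic function of $(F_n-\E F_n)/b_n$, and let $\Theta_n(u):=\int\Psi(uA/b_n)\dd\mu$. By \eqref{eq:id0},
\[
|\varphi_n'(u)-\Theta_n'(u)\varphi_n(u)|\le\frac1{b_n}\int\E\big|\pi_\bx(e^{iuD_\bx F_n/b_n}-1)+A(e^{-iuA/b_n}-1)\big|\,\mu(\dd\bx).
\]
By Lemmas~\ref{lem:mom} and~\ref{lem:lln}, the integrand is at most $C\rho\min\{1,\eps\rho/b_n\}$ where $\rho\ge\rho_0$. Elsewhere it is at most $C\rho_0(\bar w+\rho)/b_n$. We have $\rho\le Cv_x^d$ and $\iint\rho\,\dd x\,\theta(\dd t_x)\le Cnv_x^d$. So \eqref{eq:rv} shows that the right-hand side tends to $0$ uniformly in $u$, and that $\Theta_n$ is uniformly bounded. Integrating $(\varphi_ne^{-\Theta_n})'$ gives $\varphi_n-e^{\Theta_n}\to0$.

It remains to find the limit of $\Theta_n$. Put $\tilde A(\bx):=\ind\{x\in n^{1/d}W\}v_x^d\psi(t_x)$ and
\[
e(y):=\int\Lambda(t)w(t)\sup_{\|z\|\le ty^{1/d}}\lambda\big(W\triangle(W+z)\big)\,\theta(\dd t).
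\]
This function is bounded and non-decreasing. By continuity of translations in $L^1$, $e(y)\to0$ as $y\to0$. Fubini's theorem gives $\iint|A-\tilde A|\,\dd x\,\theta(\dd t_x)\le nv_x^d\,e(v_x^d/n)$. Since $A,\tilde A\le Cv_x^d$, replacing $A$ by $\tilde A$ changes $\Theta_n(u)$ by at most
\[
\frac{Cn}{b_n}\E\big[V\min\{1,V/b_n\}\,e(V/n)\big].
\]
Splitting according to whether $V\le b_n/\eps$ and using \eqref{eq:rv}, we see that this tends to $0$.

Finally, $\psi$ is bounded and $\theta$-integrable, and $n|\E\Psi(u\psi(t)V/b_n)|\le C\psi(t)$. By \eqref{eq:cf} and dominated convergence,
\[
\int\Psi(u\tilde A/b_n)\,\dd\mu\to\lambda(W)\int\psi^\alpha\,\dd\theta\cdot\log\E e^{-iuZ}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:int}]
Let $r:=(s\nu_d)^{1/(d+\tau+1)}$. The map
\[
(x,t,v)\mapsto\big(r\nu_d^{-1/d}x,\ rt,\ \nu_d^{-1/d}v\big)
\]
preserves $\prec$. It sends $s\mu$ to $\lambda\otimes\theta\otimes\nu'$, where $\nu'_d=1$ and $\nu'_{3d}=\nu_{3d}/\nu_d^3$. The window becomes $r\nu_d^{-1/d}W$, of volume $s\lambda(W)r^{-(\tau+1)}$, and the horizon becomes $ra\ge1$.

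The measure $\theta$ satisfies \eqref{eq:B}. For all horizons in $[1,\infty]$ we may take $(t_1,t_2,a_0)=(1/3,2/3,1)$ in Section~\ref{sec:var}, so the constants in the preceding proofs do not depend on the horizon. The two assertions follow from \eqref{eq:3d} and from Theorem~\ref{thm:scale}(ii) with $n=r^d$.
\end{proof}

\end{document}
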